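# A short proof of the Monte Carlo rate for sequentially interacting MCMC

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Brockwell, Del Moral and Doucet (Ann. Statist., 2010) says that, if the importance weights are bounded, the averages produced by sequentially interacting Markov chain Monte Carlo converge at the Monte Carlo rate in every $L^p$. We prove it in about a page, with explicit constants, from one finite recursion and the Azuma–Hoeffding inequality. We use no ergodicity theorem and no perturbation theory for Poisson's equation. We also avoid a uniform mixing bound on which the original proof relies, and which can fail under the theorem's hypothesis.

## 1. The theorem

For $1\le n\le P$, let $\pi_n=\gamma_n/Z_n$ be a probability density on $E_n=E^n$ with respect to a $\sigma$-finite product measure, and let $S_n=\{\gamma_n>0\}$. For $z\in E_{n-1}$, let $q_n(z,\cdot)$ be a probability density on $E$. To treat all levels alike, let $E_0$ be a single point, with $\gamma_0=Z_0=1$. The weights are

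$$
w_n(z,u)=\frac{\gamma_n(z,u)}{\gamma_{n-1}(z)\,q_n(z,u)}\quad\text{on }S_n,\qquad w_n=0\quad\text{off }S_n .
$$

The only hypothesis is that of [4].

**Assumption A1.** For each $n$ there is $B_n<\infty$ such that $w_n\le B_n$ on $S_n$.

In particular the denominator does not vanish on $S_n$, so $w_n\gamma_{n-1}q_n=\gamma_n$ everywhere. Integrating this identity gives

$$
\kappa_n:=B_nZ_{n-1}/Z_n\ge 1 .
$$

**The algorithm (SIMCMC).** Fix starting points $X_n^{(0)}\in S_n$, and write

$$
\hat\pi_n^{(i)}=\frac1{i+1}\sum_{m=0}^{i}\delta_{X_n^{(m)}},\qquad \hat\pi_0^{(i)}=\pi_0 .
$$

At iteration $i\ge1$, do the following for $n=1,\dots,P$ in turn, using fresh independent random numbers.

1. Draw $Y_n^{(i)}$ from $(\hat\pi_{n-1}^{(i)}\times q_n)(dz,du)=\hat\pi_{n-1}^{(i)}(dz)\,q_n(z,u)\,du$.
2. With probability $1\wedge \big(w_n(Y_n^{(i)})/w_n(X_n^{(i-1)})\big)$, set $X_n^{(i)}=Y_n^{(i)}$. Otherwise set $X_n^{(i)}=X_n^{(i-1)}$.

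Proposals of weight zero are rejected, so level $n$ stays in $S_n$.

All test functions below are measurable. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\|\sigma\|=\sup_{|h|\le1}|\sigma(h)|$ for a signed measure $\sigma$.

**Theorem.** *Assume A1. Put $C_0=0$ and $C_n=\kappa_n^2(16+12C_{n-1})$. For every $n\le P$, all starting points, all $p\ge1$, all $i\ge0$ and all $f_n:E_n\to[-1,1]$,*

$$
\big\|\hat\pi_n^{(i)}(f_n)-\pi_n(f_n)\big\|_p\le \frac{C_n\sqrt p}{\sqrt{i+1}} .
$$

This is Theorem 3.1 of [4] at full strength, with $C_{1,n}=C_n$ and $C_{2,p}=\sqrt p$.

## 2. Previous work and what is new

**The original proof.** Brockwell, Del Moral and Doucet [4] freeze the empirical measure of the lower level at a value $\mu$ and study the resulting Metropolis–Hastings kernel $K_\mu$. Their proof uses a lemma and six propositions, and has these steps:

1. Obtain geometric ergodicity of $K_\mu$ from Mengersen and Tweedie [11].
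2. Bound the dependence on $\mu$ of the powers of $K_\mu$ and of its invariant law.
3. Solve Poisson's equation for each $K_\mu$ by an infinite series, and bound the resulting martingale.
4. Bound the dependence of the solution on $\mu$, using a double-series identity of Del Moral and Miclo [6].
5. Expand the invariant law, a ratio of random integrals, and induct on $n$.

Steps 2–4 use a geometric rate $\rho_n<1$ that does not depend on $\mu$. Section 5 shows that A1 does not provide one.

**Other treatments.** Del Moral and Doucet [5] prove $L^p$ and exponential bounds for a wider class of algorithms by a resolvent analysis. They assume a Dobrushin contraction that is uniform in $\mu$. Bercu, Del Moral and Doucet [3] obtain fluctuation results and mean error bounds for uniformly ergodic kernels.

Fort, Moulines and Priouret [7] allow the ergodicity constants to vary, and prove convergence of marginals and a strong law. Atchadé and Wang [1] prove an $L^2$ bound, through Poisson's equation, for a related sampler with a fixed regeneration probability. Under further assumptions they also obtain the rate $i^{-1/2}$ for the marginals of interacting tempering.

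The most streamlined account of the Poisson-equation method that I know is by Laitinen and Vihola [10]. It retains steps 3 and 4. Its main theorems assume simultaneous uniform ergodicity and a common invariant law, and SIMCMC need have neither.

**What is new.** The contribution is the lemma in Section 3, which replaces all of this machinery except one martingale bound and the induction. It rests on two observations.

- If each summand is multiplied by the current Doeblin constant, the auxiliary functions in the martingale decomposition are bounded by $1$, however slowly the kernels mix.
- For an independence sampler, the minorizing measure is itself invariant. The centring terms can therefore be summed by parts. No auxiliary functions have to be compared, and nothing random is ever inverted.

The proof uses A1 alone and gives explicit constants with sub-Gaussian growth in $p$. Section 4 derives the other two theorems of [4], and adds a rate to the one on marginals.

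**Borrowed ideas.** The induction on levels is from [4], and conditioning on the whole lower level is as in [5]. The minorization of the independence sampler is classical [11], as is the subtraction of a minorizing measure [12]. Random Doeblin constants appear in [9], for a fixed target. Finite-horizon martingale decompositions for inhomogeneous chains are used by Sethuraman and Varadhan [13], following Gordin. None of the results of these papers is needed below.

## 3. Proof of the theorem

The one outside result is the Azuma–Hoeffding inequality [2, 8]. If $M$ is a sum of $N$ martingale differences, each at most $2$ in absolute value, then $\mathbb P(|M|\ge t)\le 2e^{-t^2/(8N)}$. We use its moment form:

$$
\|M\|_p\le 3\sqrt{pN},\qquad p\ge1. \tag{1}
$$

Indeed, for $p\ge2$, integrating the tail gives $\mathbb E|M|^p\le 2(8N)^{p/2}\,\Gamma(1+p/2)\le 2(4pN)^{p/2}$. For $p\le 2$, use $\|M\|_p\le\|M\|_2\le2\sqrt N$.

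In this section all sums run over $i=1,\dots,N$.

**Lemma.** *Let $X_0,\dots,X_N$ be a Markov chain on $S$ whose $i$th step has kernel $K_i$. Let $\nu_1,\dots,\nu_N$ be nonnegative measures, possibly zero, such that*

$$
K_i(x,\cdot)\ge\nu_i\ \text{ for all }x\in S,\qquad \nu_iK_i=\nu_i . \tag{2}
$$

*Put $\nu_0=0$ and $\varepsilon_i=\nu_i(S)\in[0,1]$. Then for all $\varepsilon\in(0,1]$, $p\ge1$ and $f:S\to[-1,1]$,*

$$
\varepsilon^2\Big\|\sum f(X_{i-1})\Big\|_p\le 4\sqrt{pN}+\sum\Big(\|\nu_i-\nu_{i-1}\|+|\nu_i(f)|+2|\varepsilon_i-\varepsilon|\Big).
$$

*Proof.* The kernel $R_i(x,\cdot)=K_i(x,\cdot)-\nu_i$ is nonnegative and has mass $1-\varepsilon_i$. Define

$$
g_N=0,\qquad g_{i-1}=\varepsilon_i f+R_i\,g_i .
$$

By backward induction, $|g_i|\le1$ for all $i$. With $c_i=\nu_i(g_i)\in[-1,1]$, the recursion reads

$$
\varepsilon_i f-c_i=g_{i-1}-K_i\,g_i . \tag{3}
$$

We use this identity twice.

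First, evaluate (3) at $X_{i-1}$ and sum. Since $g_N=0$,

$$
\sum\big(\varepsilon_i f(X_{i-1})-c_i\big)=g_0(X_0)+\sum\big(g_i(X_i)-K_ig_i(X_{i-1})\big).
$$

The terms of the last sum are martingale differences bounded by $2$. By (1), the right side has $L^p$ norm at most $4\sqrt{pN}$. Replacing $\varepsilon_i$ by $\varepsilon$ on the left gives

$$
\varepsilon\Big\|\sum f(X_{i-1})\Big\|_p\le4\sqrt{pN}+\Big|\sum c_i\Big|+\sum|\varepsilon_i-\varepsilon| . \tag{4}
$$

Second, integrate (3) against $\nu_i$ and sum. Since $\nu_iK_i=\nu_i$, $\nu_0=0$ and $g_N=0$,

$$
\sum\big(\varepsilon_i\nu_i(f)-\varepsilon_ic_i\big)=\sum\nu_i(g_{i-1}-g_i)=\sum(\nu_i-\nu_{i-1})(g_{i-1}).
$$

Replacing $\varepsilon_ic_i$ by $\varepsilon c_i$ on the left gives

$$
\varepsilon\Big|\sum c_i\Big|\le\sum\Big(\|\nu_i-\nu_{i-1}\|+|\nu_i(f)|+|\varepsilon_i-\varepsilon|\Big). \tag{5}
$$

Multiply (4) by $\varepsilon\le1$ and insert (5). ∎

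*Proof of the theorem.* We induct on $n$. At level $0$ the error is zero. Let $n\ge1$, assume the bound at level $n-1$, and write

$$
X_i=X_n^{(i)},\qquad w=w_n/B_n,\qquad \varepsilon=1/\kappa_n,\qquad f=\tfrac12\big(f_n-\pi_n(f_n)\big).
$$

Thus $0\le w\le1$, $|f|\le1$ and $\pi_n(f)=0$. For $i\ge1$ put

$$
Q_i=\hat\pi_{n-1}^{(i)}\times q_n,\qquad \nu_i(dy)=w(y)\,Q_i(dy).
$$

As in the lemma, $\nu_0=0$ and $\varepsilon_i=\nu_i(S_n)$.

*The lemma applies conditionally.* Let $\mathcal G$ be generated by the entire trajectories of the levels below $n$. These levels never use the random numbers of level $n$. Hence, given $\mathcal G$, the sequence $(X_i)$ is a Markov chain on $S_n$. Its kernel $K_i$ proposes $y\sim Q_i$ and accepts with probability $\alpha(x,y)=1\wedge\big(w(y)/w(x)\big)$.

Since $w\le1$, we have $\alpha(x,y)\ge w(y)$, so $K_i(x,\cdot)\ge\nu_i$. For bounded $h$, antisymmetry gives

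$$
\nu_i(K_ih-h)=\iint_{S_n\times S_n}\big(w(x)\wedge w(y)\big)\big(h(y)-h(x)\big)\,Q_i(dx)\,Q_i(dy)=0 .
$$

So (2) holds.

*The error terms.* For $|h|\le1$, let $Lh(z)=\int (wh)(z,u)\,q_n(z,u)\,du$. Then $|Lh|\le1$, and

$$
\nu_i(h)=\hat\pi_{n-1}^{(i)}(Lh)\quad(i\ge1),\qquad \pi_{n-1}(Lh)=\varepsilon\,\pi_n(h).
$$

The second identity follows from $w_n\gamma_{n-1}q_n=\gamma_n$. The induction hypothesis, applied to the two nonrandom functions $L1$ and $Lf$, gives

$$
\|\varepsilon_i-\varepsilon\|_p\le C_{n-1}\sqrt{p/i},\qquad \|\nu_i(f)\|_p\le C_{n-1}\sqrt{p/i}. \tag{6}
$$

Also $\|\nu_1\|\le1$ and $\|\hat\pi_{n-1}^{(i)}-\hat\pi_{n-1}^{(i-1)}\|\le2/(i+1)$. Hence

$$
\|\nu_i-\nu_{i-1}\|\le 2/i\qquad(i\ge1). \tag{7}
$$

*Conclusion.* Apply the lemma given $\mathcal G$, and take the $L^p$ norm of both sides. By Minkowski's inequality, (6), (7) and $\sum i^{-1/2}\le2\sqrt N$,

$$
\varepsilon^2\Big\|\sum f(X_{i-1})\Big\|_p\le4\sqrt{pN}+(2+3C_{n-1})\sum\sqrt{p/i}\le(8+6C_{n-1})\sqrt{pN}.
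$$

Since $\hat\pi_n^{(N-1)}(f_n)-\pi_n(f_n)=\frac2N\sum f(X_{i-1})$, this error has $L^p$ norm at most $C_n\sqrt{p/N}$ for every $N\ge1$. ∎

The proof of the main theorem is now complete. It does not depend on the next two sections.

## 4. Normalizing constants and marginals

Part (a) below is Theorem 3.2 of [4]. Part (b) strengthens Theorem 3.3 of [4], which asserts convergence without a rate.

**Corollary.** *Assume A1. For all $1\le n\le P$, all starting points, all $i\ge1$, all $p\ge1$ and all $|f_n|\le1$:*

$$
\text{(a)}\qquad\Big\|\frac1i\sum_{m=1}^{i}w_n(Y_n^{(m)})-\frac{Z_n}{Z_{n-1}}\Big\|_p\le \frac{B_nC_n\sqrt p}{\sqrt i},
$$

$$
\text{(b)}\qquad\big|\mathbb E f_n(X_n^{(i)})-\pi_n(f_n)\big|\le\frac{\kappa_nC_n}{\sqrt i}.
$$

*Proof.* Keep the notation of Section 3.

(a) Given $\mathcal G$, the variables $w(Y_n^{(m)})-\varepsilon_m$ are independent, centred and bounded by $1$. By (1) and (6),

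$$
\Big\|\sum_{m=1}^i\big(w(Y_n^{(m)})-\varepsilon\big)\Big\|_p\le(3+2C_{n-1})\sqrt{pi}\le C_n\sqrt{pi}.
$$

Multiply by $B_n/i$ and use $B_n\varepsilon=Z_n/Z_{n-1}$.

(b) Let $\mu_i$ be the law of $X_i$ given $\mathcal G$, and put

$$
\sigma_i=\varepsilon_i\mu_i-\nu_i,\qquad \tau_i=\varepsilon_i\mu_{i-1}-\nu_i .
$$

Then $\sigma_0=0$ and $\|\sigma_i\|\le2$. By (2), and because $\tau_i$ has total mass zero, $\sigma_i=\tau_iK_i=\tau_iR_i$. By (7), $\|\tau_i-\sigma_{i-1}\|\le4/i$. Therefore

$$
\|\sigma_i\|\le(1-\varepsilon_i)\|\sigma_{i-1}\|+\frac4i\le(1-\varepsilon)\|\sigma_{i-1}\|+2|\varepsilon_i-\varepsilon|+\frac4i .
$$

Take expectations, use (6) with $p=1$, and iterate:

$$
\mathbb E\|\sigma_i\|\le(4+2C_{n-1})\sum_{k=0}^{i-1}\frac{(1-\varepsilon)^k}{\sqrt{i-k}}\le\frac{4+2C_{n-1}}{\varepsilon^2\sqrt i}.
$$

The last step uses $i\le(k+1)(i-k)$ and $\sum_{k\ge0}(k+1)(1-\varepsilon)^k=\varepsilon^{-2}$. Finally,

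$$
\varepsilon\mu_i(f)=\sigma_i(f)+(\varepsilon-\varepsilon_i)\mu_i(f)+\nu_i(f).
$$

With (6), this gives $|\mathbb Ef(X_i)|\le(4+4C_{n-1})\kappa_n^3/\sqrt i$. Multiplying by $2$ proves (b). ∎

## 5. A1 does not give uniform mixing

The corollary to Proposition 1 of [4] bounds the distance of $K_\mu^m(x,\cdot)$ from its invariant law by $\rho_n^m$. The later propositions use the same $\rho_n<1$ for all $\mu$. No such constant need exist.

Take $E=(0,1)$ with Lebesgue measure, and let

$$
\gamma_1=q_1=q_2=1,\qquad \gamma_2(x_1,x_2)=\mathbf 1\{x_2<x_1\}.
$$

A1 holds with $B_1=B_2=1$. At level $2$, a proposal from $\mu\times q_2$ is accepted exactly when it lies in $S_2$. This has probability $a=\int t\,\mu(dt)$. Hence

$$
K_\mu(x,\cdot)=(1-a)\,\delta_x+a\,\omega_\mu ,
$$

where the invariant law $\omega_\mu$ is $\mu\times q_2$ conditioned on $S_2$. Since $\omega_\mu$ has no atoms,

$$
\|K_\mu^m(x,\cdot)-\omega_\mu\|=2(1-a)^m .
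$$

The mean $a$ can be arbitrarily small, so no bound $C\rho^m$ with $\rho<1$ holds uniformly in $\mu$.

The algorithm does produce such measures. After time $0$, level $1$ is i.i.d. uniform. So, from any starting point, the mean of $\hat\pi_1^{(i)}$ is below $2/(i+1)$ with positive probability.

The uniform Dobrushin hypothesis of [5] also fails in this example. The proof in Section 3 covers it, because the lemma requires no lower bound on the $\varepsilon_i$.
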